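# A resolvent proof of Talagrand's inequality for interacting particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Völlering proved that a reversible finite-range particle system with a log-Sobolev inequality satisfies Talagrand's variance inequality in its Orlicz form. We give a short proof of this theorem in its full generality, with an explicit polynomial constant. The idea is to measure derivatives in the resolvent norm $\langle g,(\lambda-L)^{-1}g\rangle^{1/2}$. One differentiation in time bounds the variance by these norms, and one application of Cauchy–Schwarz and the log-Sobolev inequality bounds them by the Orlicz norms. Neither hypercontractivity nor an expansion of the semigroup is needed.

## 1. The theorem

We work in the setting of [V]. Let $E$ be a Polish space, $G$ a finite or countable group, and $\Omega=E^G$. For each $x\in G$ let $\eta\mapsto\mu_{x,\eta}$ be a probability kernel from $\Omega$ to $E$. Put
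$$
\Psi_xf(\eta)=\int_E f(\eta_{x\mapsto a})\,\mu_{x,\eta}(da),\qquad D_x=\Psi_x-I,
$$
where $\eta_{x\mapsto a}$ is $\eta$ with its value at $x$ replaced by $a$.

The interaction has *finite range*: for some finite $\mathcal N\subset G$, the measure $\mu_{x,\eta}$ depends only on the restriction of $\eta$ to $x+\mathcal N$. For $x\ne y$, write $x\sim y$ if $y\in x+\mathcal N$ or $x\in y+\mathcal N$. This graph has maximum degree $\Delta\le 2|\mathcal N|$.

Let $P_t=e^{tL}$ be a Markov semigroup that is reversible with respect to a probability measure $\mu$, so that $L$ is self-adjoint and nonpositive on $L^2(\mu)$. We assume that
$$
L=\sum_{x\in G}D_x
$$
on the space $\mathcal C$ of bounded measurable functions of finitely many coordinates. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $\mathcal E(h)=-\langle h,Lh\rangle$.

The *log-Sobolev inequality* with constant $\rho>0$ is
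$$
\operatorname{Ent}(h^2):=\int h^2\log\frac{h^2}{\|h\|^2}\,d\mu\le\frac2\rho\,\mathcal E(h),\qquad h\in\operatorname{Dom}L. \tag{LS}
$$
A function $f\in L^2(\mu)$ is *good with constant $K$* if
$$
\mathcal E(P_tf)\le K\sum_x\|D_xP_tf\|^2\qquad\text{for all }t>0. \tag{G}
$$
(In [V] this is also required at $t=0$, which we do not need.) Finally, let
$$
\Phi(s)=\frac{s^2}{\log(e+|s|)},\qquad \|g\|_\Phi=\inf\Big\{a>0:\int\Phi(g/a)\,d\mu\le1\Big\}.
$$

**Theorem.** *Assume (LS). Every $f\in L^2(\mu)$ that is good with constant $K$ satisfies*
$$
\operatorname{Var}_\mu(f)\le C\sum_{x\in G}\|D_xf\|_\Phi^2,\qquad C=\frac{8K(\rho+4\Delta)}{\rho^2}\le\frac{8K(\rho+8|\mathcal N|)}{\rho^2}.
$$

This is the main theorem of [V] (Theorem 2.2 there), with an explicit constant. As in [V], goodness is assumed only for the single function $f$, and there is no lower bound on the transition probabilities.

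## 2. Earlier proofs, and what is new

Talagrand [T] proved the inequality for Bernoulli product measures. Cordero-Erausquin and Ledoux [CL] gave a general semigroup proof in three steps:

1. Commute the derivatives with $P_t$.
2. Apply hypercontractivity.
3. Integrate the resulting $L^p$ norms over $p\in[1,2]$. For the Orlicz form this uses a dyadic decomposition.

Their commutation hypothesis fails for the operators $D_x$ of typical interacting systems. The proofs I know for such systems keep the three steps and find a substitute for the first.

- **Völlering [V]** proves the theorem above. The commutation estimate takes four sections. It uses the Poisson graphical construction and an iteration indexed by binary trees and partitions of time. The resulting constant contains the factor $2^{1/(2\rho)}e^{72|\mathcal N|^2(1+|\mathcal N|)^2}$.
- **Koehler, Lifshitz, Minzer and Mossel [KLMM]** give a shorter proof of the $L^1$–$L^2$ form for heat-bath dynamics, with finitely many sites, a finite alphabet and bounded marginals. They expand $e^{-tL}D_xe^{tL}$ in iterated commutators, then count and bound the terms of every order.
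- **Chen, Chen and Zhang [CCZ]** carry out the first step using pointwise gradient estimates from discrete curvature theory. They obtain the $L^1$–$L^2$ form on $\{\pm1\}^n$ with no degree bound, under bounded marginals and, for instance, a Dobrushin-type condition.

The results of [KLMM] and [CCZ] do not cover the full setting of Section 1.

**What is new** here is the proof, which replaces all three steps, together with its constant, which is linear in the degree. The main point is Lemma 1. In the resolvent norm, the commutator of $D_x$ and $L$ contributes an error of relative size $O(\Delta/\lambda)$. Taking $\lambda\ge8\Delta$ absorbs this error, so nothing has to be iterated. Lemma 2 then passes directly from (LS) to the Orlicz norm.

Several ingredients have precedents. The first-order commutator identity (3) appears in [KLMM], and a bound similar to (4) appears in [V, Lemma 8.1]. Bounding a variance by negative Sobolev norms of derivatives is familiar for log-concave measures [HS, BK]. The view of Talagrand's inequality as a dual of the log-Sobolev inequality is emphasized in [BH]; see also [L]. Lemma 2 is a form of that duality. For product measures, influence inequalities were derived directly from the log-Sobolev inequality in [R, FS].

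## 3. Proof of the theorem

### Preliminaries

We use two textbook facts. First, (LS) implies a spectral gap of at least $\rho$ (see [GZ]), that is,
$$
\operatorname{Var}_\mu(P_tf)\le e^{-2\rho t}\operatorname{Var}_\mu(f). \tag{1}
$$
Second, Jensen's inequality gives the entropy inequality: for $h\in L^2(\mu)$ and measurable $w\ge0$ with $e^w$ integrable,
$$
\int h^2w\,d\mu\le\operatorname{Ent}(h^2)+\|h\|^2\log\int e^w\,d\mu. \tag{2}
$$

We also use two routine properties of the setting: each $\Psi_x$ preserves $\mu$, and $\mathcal C$ is a core for $L$. Such properties are taken for granted in [V]. We verify them in the appendix, to show that they are not extra hypotheses.

Since $\Psi_x$ preserves $\mu$, Jensen's inequality gives $\|\Psi_xu\|\le\|u\|$. Hence
$$
\|D_xu\|\le2\|u\|,\qquad \|D_xu\|^2\le-2\langle u,D_xu\rangle .
$$
If $x\neq y$ are not adjacent, neither update reads the site changed by the other, so $D_xD_y=D_yD_x$ by Fubini's theorem. Therefore, for $u\in\mathcal C$,
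$$
D_xLu=LD_xu+B_xu,\qquad\text{where } B_x=\sum_{y\sim x}(D_xD_y-D_yD_x), \tag{3}
$$
$$
\|B_xu\|\le2\sum_{y\sim x}\big(\|D_xu\|+\|D_yu\|\big), \tag{4}
$$
$$
\sum_x\|D_xu\|^2\le2\,\mathcal E(u). \tag{5}
$$
The operators $D_x$ and $B_x$ are bounded, $L$ is closed, and $\mathcal C$ is a core. So $D_x$ preserves $\operatorname{Dom}L$, and (3)–(5) hold for all $u\in\operatorname{Dom}L$. For (5), use Fatou's lemma.

Now fix
$$
\lambda=\rho+8\Delta,\qquad R=(\lambda-L)^{-1},\qquad Q(g)=\langle g,Rg\rangle .
$$
The operator $R$ is self-adjoint and nonnegative, with norm at most $1/\lambda$.

### The energy estimate

**Lemma 1.** *For every $f\in L^2(\mu)$,*
$$
\sum_x\int_0^\infty e^{-2\lambda t}\|D_xP_tf\|^2\,dt\le\sum_xQ(D_xf).
$$

*Proof.* Put
$$
u_t=e^{-\lambda t}P_tf,\qquad a_x=\Big(\int_0^\infty\|D_xu_t\|^2\,dt\Big)^{1/2},\qquad A=\sum_xa_x^2 .
$$
Then $A$ is the left side of the lemma. It is finite, since (5) gives $A\le2\int_0^\infty\mathcal E(P_tf)\,dt\le\|f\|^2$.

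For $t>0$ we have $u_t\in\operatorname{Dom}L$, and (3) gives $\partial_tD_xu_t=-(\lambda-L)D_xu_t+B_xu_t$. Hence
$$
\frac{d}{dt}Q(D_xu_t)=-2\|D_xu_t\|^2+2\langle RD_xu_t,B_xu_t\rangle .
$$
Integrate over $(0,\infty)$, noting that $u_t\to f$ as $t\to0$ and $u_t\to0$ as $t\to\infty$. By $\|R\|\le1/\lambda$, (4) and Cauchy–Schwarz,
$$
2a_x^2\le Q(D_xf)+\frac4\lambda\sum_{y\sim x}\big(a_x^2+a_xa_y\big).
$$
Sum over $x$ and use $a_xa_y\le(a_x^2+a_y^2)/2$:
$$
2A\le\sum_xQ(D_xf)+\frac{8\Delta}{\lambda}A\le\sum_xQ(D_xf)+A .
$$
Subtracting $A$ finishes the proof. ∎

### The dual log-Sobolev inequality

**Lemma 2.** *For every $g\in L^2(\mu)$, we have $Q(g)\le\dfrac2\rho\|g\|_\Phi^2$.*

*Proof.* Let $h=Rg$, so that $Q(g)=\langle g,h\rangle=\mathcal E(h)+\lambda\|h\|^2$. Let $w\ge1$ be any measurable function with $\int e^w\,d\mu\le e^2$. By (2), (LS) and $\lambda\ge\rho$,
$$
\int h^2w\,d\mu\le\frac2\rho\,\mathcal E(h)+2\|h\|^2\le\frac2\rho\,Q(g).
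$$
Cauchy–Schwarz gives $Q(g)^2\le\int h^2w\,d\mu\cdot\int (g^2/w)\,d\mu$. Therefore
$$
Q(g)\le\frac2\rho\int\frac{g^2}{w}\,d\mu. \tag{6}
$$

Now let $a>0$ satisfy $\int\Phi(g/a)\,d\mu\le1$, and take $w=\log(e+|g|/a)$. Since $\log(e+|s|)\le|s|$ for $|s|\ge2$, we have $|s|\le2+\Phi(s)$ for all $s$. Thus
$$
\int e^w\,d\mu\le e+3<e^2,\qquad \int\frac{g^2}{w}\,d\mu=a^2\int\Phi(g/a)\,d\mu\le a^2 .
$$
Apply (6) and take the infimum over $a$. ∎

### Conclusion

Let $V(t)=\operatorname{Var}_\mu(P_tf)$, so that $V'(t)=-2\mathcal E(P_tf)$ for $t>0$. Integration by parts and (1) give
$$
2\int_0^\infty e^{-2\lambda t}\mathcal E(P_tf)\,dt
=V(0)-2\lambda\int_0^\infty e^{-2\lambda t}V(t)\,dt
\ge\frac{\rho}{\lambda+\rho}\operatorname{Var}_\mu(f).
$$
Bound the left side by (G) and Lemma 1, and then apply Lemma 2:
$$
\operatorname{Var}_\mu(f)\le\frac{2K(\lambda+\rho)}{\rho}\sum_xQ(D_xf)
\le\frac{4K(\lambda+\rho)}{\rho^2}\sum_x\|D_xf\|_\Phi^2. \tag{7}
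$$
Since $\lambda+\rho=2(\rho+4\Delta)$, this proves the theorem. ∎

## 4. Consequences

**The $L^1$–$L^2$ form** ([V, Corollary 2.3]). Under the hypotheses of the theorem,
$$
\operatorname{Var}_\mu(f)\le3C\sum_{x:\,D_xf\ne0}\frac{\|D_xf\|_2^2}{1+\log(\|D_xf\|_2/\|D_xf\|_1)}. \tag{8}
$$
To see this, let $g\ne0$, put $r=\|g\|_2/\|g\|_1\ge1$, and take $w=\log(e+|g|/\|g\|_1)$. Then $\int e^w\,d\mu=e+1<e^2$. Splitting according to whether $|g|\le\|g\|_2$ gives
$$
\int\frac{g^2}{w}\,d\mu\le\frac{\|g\|_2^2}{r}+\frac{\|g\|_2^2}{\log(e+r)}\le\frac{3\|g\|_2^2}{1+\log r}.
$$
Now (8) follows from (6) and the first inequality in (7).

**General graphs and products.** The group structure was used only to bound $\Delta$. The proof applies to any countable graph of maximum degree $\Delta$ in which each update reads only its own site and the neighbouring sites. The spin space may depend on the site. Taking a disjoint union of graphs gives the product version [V, Theorem 2.4], because the log-Sobolev constant of a product is the minimum of those of its factors [GZ].

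**Heat-bath dynamics.** Suppose $\Psi_x$ is conditional expectation given the spins off $x$. Then $-D_x$ is an orthogonal projection, so $\mathcal E(u)=\sum_x\|D_xu\|^2$ and every $f$ is good with $K=1$. Thus (8) gives the Talagrand inequality of [KLMM] with constant $24(\rho+4\Delta)/\rho^2$. The constant stated there is $O(q^4b^4\Delta^2/\rho)$, where $q$ is the alphabet size and $b$ is the marginal bound. Ours involves neither $q$ nor $b$, but we claim no improvement in the dependence on $\rho$.

## Appendix. The two routine properties

Property (a) is immediate for heat-bath dynamics. Given (a), property (b) is immediate for finite $G$.

**(a) Each $\Psi_x$ preserves $\mu$.** Let $J(d\eta,d\xi)=\mu(d\eta)\Psi_x(\eta,d\xi)$. Choose a Borel injection $\iota:E\to[0,1]$ and put $\phi(\eta)=\iota(\eta(x))$. Multiplication by $\phi$ commutes with $D_y$ for $y\ne x$. So for $v\in\mathcal C$,
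$$
\big[L(\phi^2v)-2\phi L(\phi v)+\phi^2Lv\big](\eta)=\int(\phi(\xi)-\phi(\eta))^2\,v(\xi)\,\Psi_x(\eta,d\xi).
$$
The left side defines a symmetric operator on $\mathcal C$. Hence the measure $(\phi(\xi)-\phi(\eta))^2J(d\eta,d\xi)$ is symmetric, and so is the restriction of $J$ to $\{\xi(x)\ne\eta(x)\}$. The rest of $J$ is carried by the diagonal. Thus $J$ is symmetric, and its marginals $\mu$ and $\mu\Psi_x$ agree. In particular, $\Psi_x$ is a self-adjoint contraction of $L^2(\mu)$.

**(b) $\mathcal C$ is a core for $L$.** Put $\beta=4\Delta+1$. It suffices to show that $(\beta-L)\mathcal C$ is dense in $L^2(\mu)$. Fix $g\in\mathcal C$. For finite $\Lambda\subset G$, put $L_\Lambda=\sum_{y\in\Lambda}D_y$ and
$$
u=(\beta-L_\Lambda)^{-1}g=\sum_{k\ge0}(\beta+|\Lambda|)^{-k-1}\Big(\sum_{y\in\Lambda}\Psi_y\Big)^kg .
$$
The series converges uniformly, and all its terms depend on one fixed finite set of coordinates. So $u\in\mathcal C$.

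On $\mathcal C$, formulas (3) and (4) hold for $L_\Lambda$ too, with the sums restricted to $y\in\Lambda$. Since $L_\Lambda\le0$,
$$
\beta\|D_xu\|\le\|(\beta-L_\Lambda)D_xu\|\le\|D_xg\|+2\sum_{y\sim x}\big(\|D_xu\|+\|D_yu\|\big).
$$
Sum over $x$; only finitely many terms are nonzero. This gives $\sum_x\|D_xu\|\le\sum_x\|D_xg\|$. Therefore
$$
g-(\beta-L)u=\sum_{x\notin\Lambda}D_xu
$$
is bounded in $L^2(\mu)$, uniformly in $\Lambda$. By (a), it is orthogonal to every function in $\mathcal C$ that depends only on coordinates in $\Lambda$. It therefore tends weakly to $0$ as $\Lambda\uparrow G$.

Consequently, a vector orthogonal to $(\beta-L)\mathcal C$ is orthogonal to every $g\in\mathcal C$, and so it is zero. ∎
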